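# Master T-operators for all simple Lie algebras: mKP, DKP and BKP tau-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexandrov, Kazakov, Leurent, Tsuboi and Zabrodin proved that the generating function of the fused transfer matrices of a $GL(N)$ spin chain is a tau-function of the modified KP (mKP) hierarchy. They asked for an extension to other Lie algebras. We give one for every simple Lie algebra, with rational or trigonometric $R$-matrix. For $\mathfrak{sp}_{2n}$ and $\mathfrak{so}_{2n}$ we construct a second master T-operator and prove that it is a tau-function of the DKP and the large BKP hierarchy, respectively. In all cases every nonzero coefficient is the transfer matrix of an explicit irreducible auxiliary module. The proofs rest on a determinant formula and a Pfaffian formula for these modules.

## 1. Known results and what is new

The main theorem of [AKLTZ] says that the master T-operator
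$$T(u,\mathbf t)=\sum_{\ell(\lambda)\le N}s_\lambda(\mathbf t)\,T^\lambda(u)$$
of a $GL(N)$ chain is an mKP tau-function. It has since been developed for trigonometric [Z], Gaudin [ALTZ] and $\mathfrak{gl}(N|M)$ [TZZ] models. It has been refined by positivity in the Gaudin limit [KP, KMT], and realized by Schwinger bosons [T]. All these results concern type A. The last section of [AKLTZ] proposes an extension to other Lie algebras and to the corresponding analogues of the KP hierarchy.

One can always produce a tau-function by defining its coefficients to be determinants. The problem is to show that the coefficients are transfer matrices of irreducible auxiliary modules. Outside type A, the best results I know are the following.

* In type B, the Jacobi–Trudi formula proposed in [KOS] was proved by Hernandez [H2], and for skew shapes by Mukhin and Young [MY].
* In types C and D, the formula was conjectured by Nakai and Nakanishi [NN, Conjecture 2.2]. Sam [Sa] proved a version for ordinary characters, which forget the spectral parameter and do not determine transfer matrices. A family of type C minimal affinizations was related to cluster variables in [FLL].
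* Kirillov–Reshetikhin (KR) modules satisfy the T-system in all types [N, H1]. In classical types this system has determinant and Pfaffian solutions [KNH].

A very recent preprint of Naoi [Nao] also studies minimal affinizations. I have not been able to compare its results with Theorem A(a) below.

This paper proves two theorems.

**Theorem A** extends the main theorem of [AKLTZ] to all simple Lie algebras, including the exceptional ones. Its first part proves the Nakai–Nakanishi irreducibility conjecture for straight shapes in types C and D, in the whole conjectured range.

**Theorem B** produces tau-functions of the orthogonal analogues of KP from spin chains of types C and D.

I do not treat elliptic $R$-matrices or the remaining assertions of [NN, Conjecture 2.2], such as those on skew shapes.

## 2. Statement of results

### 2.1. Notation

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$. Choose positive integers $d_i$ with $d_ic_{ij}$ symmetric and $\min d_i=1$. Let $q$ be generic.

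Write $Y_{i,p}$, $p\in\mathbb Z$, for the Frenkel–Reshetikhin variable $Y_{i,q^p}$. A monomial $m$ in these variables encodes Drinfeld polynomials, and hence a simple finite-dimensional module $L(m)$ over the quantum loop algebra $U_q(L\mathfrak g)$. The classes $[L(m)]$ span a commutative subring $K$ of the Grothendieck ring. Put
$$A_{i,p}=Y_{i,p-d_i}Y_{i,p+d_i}\prod_{c_{ji}=-1}Y_{j,p}^{-1}\prod_{c_{ji}=-2}(Y_{j,p-1}Y_{j,p+1})^{-1}\prod_{c_{ji}=-3}(Y_{j,p-2}Y_{j,p}Y_{j,p+2})^{-1}.$$
A *string* is a monomial $Y_{i,p}Y_{i,p+2d_i}\cdots Y_{i,p+2(m-1)d_i}$. Its simple module is a KR module.

As in [AKLTZ], $\xi(\mathbf t,z)=\sum t_kz^k$, $[x]=(x,x^2/2,\dots)$, and $s_\lambda(\mathbf t)$ is the Schur function. We write $\operatorname{Res}$ for the coefficient of $z^{-1}$. All series in the times are formal.

We state the theorems in $K$. Section 2.4 turns them into operator identities.

### 2.2. The mKP master T-operator

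A *leg* is a path of distinct nodes of the Dynkin diagram, labelled $1,\dots,r-1$, such that all $d_a$ equal the same number $d$ and only the last node may have neighbours outside the path.

Fix a leg. For $j\in\mathbb Z$ put $y_{0,j}=1$ and $y_{a,j}=Y_{a,d(2j-a-1)}$ for $1\le a<r$. Define $y_{r,j}$ by requiring
$$A_{a,d(2j-a)}=\frac{y_{a,j}\,y_{a,j+1}}{y_{a-1,j}\,y_{a+1,j+1}}\qquad(1\le a<r).\tag{1}$$
This holds automatically for $a<r-1$. For $a=r-1$ it defines $y_{r,j}$ as a monomial in the variables of the nodes adjacent to the leg. With $s=d(2j-r-1)$, the standard choices are:

| $\mathfrak g$ | $A_{N-1}$ | $B_n$ | $C_n$ | $D_n$ |
|---|---|---|---|---|
| $r$ | $N$ | $n$ | $n$ | $n-1$ |
| $y_{r,j}$ | $1$ | $Y_{n,s-1}Y_{n,s+1}$ | $Y_{n,s}$ | $Y_{n-1,s}Y_{n,s}$ |

The longest legs of $E_6,E_7,E_8,F_4,G_2$ have $r=4,5,6,3,2$.

For $u\in\mathbb Z$ and a partition with $\ell(\lambda)\le r$, define
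$$V_\lambda(u)=L\Big(\prod_{j=1}^{\lambda_1}y_{\lambda'_j,\,u+j}\Big),\qquad h_m(u)=[V_{(m)}(u)],$$
with $h_0=1$ and $h_m=0$ for $m<0$. For $0\le a\le r$ and $k\ge0$, define
$$\mathcal T_{a,k}(u,\mathbf t)=\sum_{\ell(\lambda)\le a}s_\lambda(\mathbf t)\,[V_{\lambda+(k^a)}(u)].$$

**Theorem A.** *For every simple $\mathfrak g$ and every leg, the following hold.*

*(a) If $\ell(\lambda)\le r$, then*
$$[V_\lambda(u)]=\det\big(h_{\lambda_i-i+j}(u-j+1)\big)_{1\le i,j\le\ell(\lambda)}.\tag{2}$$

*(b) If $0\le u-u'\le a-a'\le(u+k)-(u'+k')$, then*
$$\operatorname{Res}\;z^{u+k-u'-k'}e^{\xi(\mathbf t-\mathbf t',z)}\,\mathcal T_{a,k}(u,\mathbf t-[z^{-1}])\,\mathcal T_{a',k'}(u',\mathbf t'+[z^{-1}])=0.\tag{3}$$
*In particular, for fixed $a$ and $u$, the sequence $(\mathcal T_{a,k}(u,\mathbf t))_{k\ge0}$ is an mKP tau-function.*

*(c) For $1\le a<r$ and $k\ge1$, the T-system holds at all times $\mathbf t$:*
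$$\mathcal T_{a,k}(u-1)\mathcal T_{a,k}(u)=\mathcal T_{a,k+1}(u-1)\mathcal T_{a,k-1}(u)+\mathcal T_{a-1,k}(u-1)\mathcal T_{a+1,k}(u).\tag{4}$$

For $\mathfrak g=\mathfrak{sl}_N$ we have $V_{\lambda+(k^N)}(u)=V_\lambda(u+k)$. So $\mathcal T_{N,k}(u,\mathbf t)$ is $T(u+k,\mathbf t)$, and (3) with $a=a'=N$ is the theorem of [AKLTZ], up to the scalar normalization of the $R$-matrices.

Some bound on $\ell(\lambda)$ in (a) is necessary. In type $C_n$ one has $\sum_m\dim V_{(m)}\,x^m=(1-x)^{-2n}(1-x^2)^{-1}$. The determinants for single columns therefore have dimension series $(1+x)^{2n}(1-x^2)$, whose coefficient of $x^{n+2}$ is negative. The next construction needs no bound in terms of the rank.

### 2.3. The Pfaffian master T-operator

To each finite set $H=\{b_1<\dots<b_k\}\subset\mathbb Z$ we attach a module $L_H$, with $L_\emptyset$ trivial.

**Type $D_n$, $n\ge4$.** Label the two spin nodes by $+$ and $-$. Put
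$$L_H=L(m_H),\qquad m_H=\prod_{i=1}^kY_{(-1)^{b_i-i},\;2b_i}.$$

**Type $C_n$, $n\ge2$.** If $k$ is even and $b_{2i}-b_{2i-1}\le n+1$ for all $i$, put
$$L_H=L(m_H),\qquad m_H=\prod_{i=1}^{k/2}Y_{n+1-(b_{2i}-b_{2i-1}),\;b_{2i-1}+b_{2i}},$$
where $Y_{0,p}=1$. Otherwise put $L_H=0$.

In both types, set $\mathcal P_k=0$ for $k<0$. For $k\ge0$ set
$$\mathcal P_k(u,\mathbf t)=\sum_{\ell(\lambda)\le k}s_\lambda(\mathbf t)\,\big[L_{\{u+\lambda_i+k-i\;:\;1\le i\le k\}}\big].$$

**Theorem B.** *Let $\mathfrak g$ be of type $C_n$ or $D_n$.*

*(a) Define a skew-symmetric matrix on $\mathbb Z\cup\{\infty\}$ by $p_{bc}=[L_{\{b,c\}}]$ for integers $b<c$, and $p_{b\infty}=[L_{\{b\}}]$. Let $\bar H$ be whichever of $H$ and $H\cup\{\infty\}$ has even size. Then for every $H$,*
$$[L_H]=\operatorname{Pf}(p_{bc})_{b,c\in\bar H}.\tag{5}$$

*(b) For fixed $u$ and all $k,k'$,*
$$\begin{aligned}&\operatorname{Res}\;z^{k-k'-2}e^{\xi(\mathbf t-\mathbf t',z)}\,\mathcal P_{k-1}(\mathbf t-[z^{-1}])\,\mathcal P_{k'+1}(\mathbf t'+[z^{-1}])\\
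+&\operatorname{Res}\;z^{k'-k-2}e^{\xi(\mathbf t'-\mathbf t,z)}\,\mathcal P_{k+1}(\mathbf t+[z^{-1}])\,\mathcal P_{k'-1}(\mathbf t'-[z^{-1}])
=\tfrac{1-(-1)^{k+k'}}2\,\mathcal P_k(\mathbf t)\mathcal P_{k'}(\mathbf t').\end{aligned}\tag{6}$$
*Thus $\mathcal P$ is a tau-function of the large BKP hierarchy [KvdL]. In type C its odd components vanish, and it is a tau-function of the DKP hierarchy [JM].*

*(c) The spectral shift is a limit of Miwa shifts:*
$$\mathcal P_k(u+1,\mathbf t)=\lim_{z\to0}(-z)^k\,\mathcal P_k(u,\mathbf t-[z^{-1}]).$$

For example, take dimensions in (5). For $\mathfrak{sp}_4$ and $H=\{1,2,3,5\}$ we get $16=5\cdot4-4\cdot1+0\cdot5$. For $\mathfrak{so}_8$ and $H=\{1,2,3\}$ we get $112=8\cdot35-8\cdot56+8\cdot35$.

### 2.4. Spin chains

Let the quantum space $\mathcal H$ be any finite-dimensional $U_q(L\mathfrak g)$-module, and let $\gamma$ be a diagonal twist. With $\mathcal R$ the universal $R$-matrix, the transfer matrix map
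$$[V]\longmapsto\operatorname{tr}_V\big(\gamma\,\mathcal R_{V,\mathcal H}(x)\big)$$
is a ring homomorphism from $K$ to $\operatorname{End}(\mathcal H)[[x]]$ [FR]. Shifts of $u$ become shifts of the spectral parameter. Hence both theorems hold for the commuting transfer matrices of every such chain.

The same is true for rational $R$-matrices. The equivalence of categories in [GTL] preserves Drinfeld polynomials and $q$-characters. So our identities hold in the Grothendieck ring of the Yangian $Y_\hbar(\mathfrak g)$, with $Y_{i,p}$ encoding the Drinfeld root $p\hbar/2$. Drinfeld's universal $R$-matrix then gives the operator identities, for any twist in the simply connected group of $\mathfrak g$.

## 3. Results used in the proofs

We describe a cluster seed by its variables $x_v$ and the monomials $\hat y_v=\prod_wx_w^{b_{wv}}$, for $v$ mutable. Mutation at $v$ replaces $x_v$ by
$$x'_v=x_v^{-1}(1+\hat y_v)\prod_wx_w^{\max(-b_{wv},0)}.\tag{7}$$
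The new $\hat y_w$ depends only on $\hat y_w$, $\hat y_v$ and $b_{vw}$ [FZ2, Proposition 3.9]. Every element of a cluster algebra is an integer Laurent polynomial in each cluster.

**(F1) $q$-characters [FR, FM].** The ring $K$ is the polynomial ring in the classes $[L(Y_{i,p})]$. The $q$-character embeds it in $\mathbb Z[Y_{i,p}^{\pm1}]$, and we identify $K$ with its image. Then $[L(m)]=m(1+f)$, where $f$ is a polynomial in the $A_{i,p}^{-1}$ without constant term.

**(F2) The T-system [N, H1].** Fix $i$, and let $W_m(p)$ be the class of the KR module whose string has length $m$ and starts at $Y_{i,p}$. Then
$$W_m(p)W_m(p+2d_i)=W_{m+1}(p)W_{m-1}(p+2d_i)+S.$$
Here $S$ is the product of the KR classes of the maximal strings in the monomial
$$\prod_{s=0}^{m-1}Y_{i,p+2sd_i}\,Y_{i,p+2(s+1)d_i}\,A^{-1}_{i,p+(2s+1)d_i}.$$

**(F3) Monoidal categorification.** Draw an arrow from $(i,p)$ to every other $(j,s)$ such that $Y_{j,s}$ occurs in $A_{i,p+d_i}$. Arrows strictly increase the second coordinate. Let $\hat I$ be a connected component of this graph on $I\times\mathbb Z$.

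A *half* is a nonempty subset $\Omega\subset\hat I$ on which $p$ is bounded below, and which contains the target of every arrow starting in it. Halves are the complements of the sets $\hat I_{\le\xi}$ defined by the height functions of [FO, FHOO].

For $(i,p)\in\Omega$, let $x_{i,p}$ be the KR class of the longest string in $\Omega$ ending at $Y_{i,p}$. Put $x_{i,p}=1$ outside $\Omega$. Let $\varphi$ be the substitution $Y_{i,p}\mapsto x_{i,p}/x_{i,p-2d_i}$.

*The $x_{i,p}$ with $\hat y_{i,p}=\varphi(A_{i,p+d_i})$, for $(i,p)\in\Omega$, form a seed $\Sigma_\Omega$ without frozen variables. Its cluster algebra is the subring $K_\Omega$ generated by the $[L(Y_{i,p})]$ with $(i,p)\in\Omega$. Every cluster monomial is the class of a simple module.*

The cluster structure is due to Hernandez and Leclerc [HL3]. The statement is the half-infinite case of the theorem of Kashiwara, Kim, Oh and Park [KKOP, Theorem 8.1].

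**(F4) Grassmannians [Sc; FWZ, §6.7].** Index the Plücker coordinates $P_\lambda$ of $\mathrm{Gr}(r,r+M)$ by the partitions $\lambda\subset(M^r)$. Put $P_{a,m}=P_{(m^a)}$, so that $P_{0,m}=P_{a,0}=P_\emptyset$. These coordinates form a seed of the homogeneous coordinate ring. The mutable ones have $1\le a<r$ and $1\le m<M$, and
$$\hat y_{a,m}=\frac{P_{a,m+1}\,P_{a-1,m-1}\,P_{a+1,m}}{P_{a,m-1}\,P_{a-1,m}\,P_{a+1,m+1}}.\tag{8}$$
Every $P_\lambda$ is a cluster variable or a frozen variable.

**(F5) Flag minors.** Let $G$ be a simply connected, simply laced simple group, with upper unipotent subgroup $\mathsf N$. Let $v_i$ be a highest vector of weight $\omega_i$, and let $\Delta_i(g)$ be the coefficient of $v_i$ in $gv_i$. In the $i$-th subgroup $SL_2$ put
$$B_i(z)=\begin{pmatrix}z&-1\\1&0\end{pmatrix},\qquad\bar s_i=B_i(0).$$
Define $\bar w$ by multiplying the $\bar s_i$ along a reduced word of $w$. The *flag minors* of $\eta\in\mathsf N$ are the numbers $\Delta_i(\eta\bar w)$. The identity [FZ1, Theorem 1.17], with both Weyl group elements trivial, gives
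$$\Delta_i(B_i(z)g)\,\Delta_i(gB_i(z'))=\Delta_i(B_i(z)gB_i(z'))\,\Delta_i(g)+\prod_{j\sim i}\Delta_j(g).\tag{9}$$

Let $(i_1,\dots,i_\ell)$ be a reduced word of $w_0$. Let $k^+$ and $k^-$ be the next and the previous occurrence of the letter $i_k$. The flag minors $X_k=\Delta_{i_k}(\eta\,\bar s_{i_1}\cdots\bar s_{i_k})$ form a seed. The index $k$ is mutable when $k^+$ exists, and then $\hat y_k$ is obtained from
$$Y_k\,Y_{k^+}\prod_{k<s<k^+,\ i_s\sim i_k}Y_s^{-1}\tag{10}$$
by substituting $Y_s\mapsto X_s/X_{s^-}$, a missing $X$ being $1$. The seeds of all reduced words are mutation equivalent [BFZ; GLS; FHOO]. Hence every nonconstant flag minor is a cluster variable or a frozen variable.

**(F6) Restriction [CP; H2].** Let $J\subset I$, and let $\mu$ be the highest weight of $L(m)$. The weight spaces of $L(m)$ with weights in $\mu-\sum_{j\in J}\mathbb N\alpha_j$ form a simple module over the quantum loop algebra of $J$. Its highest monomial and its $q$-character are obtained from the corresponding terms of $[L(m)]$ by setting $Y_{i,p}=1$ for $i\notin J$.

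We also need two elementary lemmas. Grade Laurent polynomials by $\deg Y_{i,p}=\langle\omega_i,\rho^\vee\rangle$, so that $\deg A_{i,p}=1$. Let $\operatorname{top}f$ be the component of $f$ of highest degree, and extend $\operatorname{top}$ multiplicatively to ratios. By (F1), $\operatorname{top}[L(m)]=m$.

**Lemma 1.** *Let $\Phi$ be a ratio of nonzero polynomials with nonnegative coefficients. If each $\operatorname{top}f_i$ is a monomial $m_i$ with coefficient $1$, then $\operatorname{top}\Phi(f_1,f_2,\dots)=\operatorname{top}\Phi(m_1,m_2,\dots)$.*

*Proof.* In the numerator and in the denominator, the terms of highest degree have positive coefficients and cannot cancel. ∎

**Lemma 2.** *If $f\in K$ is a Laurent monomial in one cluster of $K_\Omega$, then $f$ is the class of a simple module.*

*Proof.* By (F1), $K$ is a polynomial ring over $K_\Omega$. Since $f$ lies in the fraction field of $K_\Omega$, it lies in $K_\Omega$.

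Suppose that a cluster variable $x$ has a negative exponent in $f$. Mutate at $x$, and write $x=(M_1+M_2)/x'$. As $f$ is an integer Laurent polynomial in the new cluster, $M_1+M_2$ must be a unit of that Laurent ring. This is impossible, because it equals $2$ when all the variables equal $1$. So $f$ is a cluster monomial, and (F3) applies. ∎

## 4. Proof of Theorem A(a)

In type A, the connection with Grassmannian cluster algebras is due to Hernandez and Leclerc [HL1]. We show that a leg carries the same structure in any type, with the rest of the diagram supplying the frozen variables.

Let $D_\lambda(u)$ be the determinant in (2). It does not change if we pad $\lambda$ with zeros and enlarge the matrix.

**Step 1: rectangles.** For $0\le a\le r$, let $R_{a,m}(u)$ be the product of the KR classes of the maximal strings in $y_{a,u+1}\cdots y_{a,u+m}$. By (1) and (F2), for $1\le a<r$ and $m\ge1$,
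$$R_{a,m}(u-1)R_{a,m}(u)=R_{a,m+1}(u-1)R_{a,m-1}(u)+R_{a-1,m}(u-1)R_{a+1,m}(u).$$
The Desnanot–Jacobi identity gives the same relation for the $D_{(m^a)}(u)$. The two families agree for $a=0$, for $a=1$, and for $m=0$. Since $K$ is a domain and $R_{a-1,m}\ne0$, induction on $a$ gives
$$D_{(m^a)}(u)=R_{a,m}(u)\qquad(0\le a\le r).\tag{11}$$

By shift invariance we may now set $u=0$, and we omit it from the notation.

**Step 2: a half adapted to the leg.** Identify a variable $Y_{i,p}$ with the vertex $(i,p)$, and call $p$ its position. Call the $y_{a,j}$ with $1\le a<r$ *leg vertices*. They lie in one component $\hat I$. Let $p_0=-dr$, the position of $y_{r-1,0}$. Let $\Omega$ consist of the leg vertices with $j\ge1$ and all non-leg vertices of $\hat I$ with position greater than $p_0$.

We check that $\Omega$ is a half.

* By (1), the arrows from a leg vertex $y_{a,j}$ lead to $y_{a,j+1}$ and to the variables of $y_{a-1,j}$ and $y_{a+1,j+1}$. These lie in $\Omega$ when $j\ge1$.
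* An arrow from a non-leg vertex of $\Omega$ ends at a position greater than $p_0$. If its target is a leg vertex, that vertex is some $y_{r-1,j}$, and so $j\ge1$.

Next we claim that
$$\varphi(y_{a,1}\cdots y_{a,m})=R_{a,m}\qquad(0\le a\le r).\tag{12}$$
For $1\le a<r$, both sides are the initial cluster variable at the vertex $y_{a,m}$.

For $a=r$, let $i$ be a neighbour of $r-1$ outside the leg, and put $e=\min(d,d_i)$. The variables $Y_{i,p}$ in $y_{r,1}\cdots y_{r,m}$ have positions $p_0+e,\ p_0+3e,\dots,p_0+2dm-e$. Since $e$ divides $d_i$, each maximal string among them starts at some $p$ with $p-2d_i\le p_0$. So $\varphi$ sends that string to its KR class, which is an initial cluster variable.

This proves (12). It also shows that $R_{r,m}$ is a monomial in the initial variables at nodes outside the leg.

**Step 3: $D_\lambda$ is a simple class.** Choose $M\ge\max(\lambda_1,2)$. The $D_\mu$ with $\mu\subset(M^r)$ are the maximal minors of the matrix
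$$\big(h_{b+j}(1-j)\big),\qquad -r\le b<M,\quad 1\le j\le r,$$
taken on the rows $b=\mu_i-i$. So $P_\mu\mapsto D_\mu$ defines a ring homomorphism $\pi$ from the Plücker algebra to $K\otimes\mathbb C$.

Let $\Gamma$ be the set of leg vertices $y_{a,m}$ with $1\le m<M$. Let $\mathcal M$ be the group of Laurent monomials in the initial variables at vertices outside $\Gamma$. By (11) and Step 2, $\pi$ sends the mutable variables of (F4) to the initial variables at $\Gamma$. It sends the frozen variables into $\mathcal M$.

By (12), $\varphi(y_{a,m})=R_{a,m}/R_{a,m-1}$ for $m\ge1$. Substituting in (1) gives
$$\varphi(A_{a,d(2m-a)})=\frac{R_{a,m+1}\,R_{a-1,m-1}\,R_{a+1,m}}{R_{a,m-1}\,R_{a-1,m}\,R_{a+1,m+1}}.$$
This is the image of (8) under $\pi$. So the Grassmannian seed and $\Sigma_\Omega$ have the following properties at the vertices of $\Gamma$:

1. Their $\hat y$'s correspond under $\pi$.
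2. Their exchange matrices agree on $\Gamma\times\Gamma$.
3. Their cluster variables correspond under $\pi$, up to factors in $\mathcal M$.

A simultaneous mutation at a vertex of $\Gamma$ preserves properties 1 and 2 by the mutation rules. It preserves property 3 by (7).

By (F4), it follows that $D_\lambda=\pi(P_\lambda)$ either lies in $\mathcal M$ or is a cluster variable times an element of $\mathcal M$. The variables outside $\Gamma$ are never mutated, so $D_\lambda$ is a Laurent monomial in a single cluster. By Lemma 2, it is a simple class.

**Step 4: its highest monomial.** Put $m_\mu=\prod_jy_{\mu'_j,j}$. Set $y_{a,j}=0$ for $a\notin[0,r]$, and define
$$P^0_\mu=\det\big(y_{\mu'_i-i+j,\;j}\big)_{1\le i,j\le M}\qquad(\mu\subset(M^r)).$$
These are the maximal minors of an $(r+M)\times M$ matrix. The duality $\mathrm{Gr}(M,r+M)\cong\mathrm{Gr}(r,r+M)$ transposes partitions, so the $P^0_\mu$ satisfy the Plücker relations of $\mathrm{Gr}(r,r+M)$.

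The degree $w_a=\deg y_{a,j}$ does not depend on $j$. By (1), $2w_a-w_{a-1}-w_{a+1}=1$, so $w$ is strictly concave on $\{0,\dots,r\}$.

Consider a nonzero term of $P^0_\mu$ whose permutation has an inversion. It has two factors with first indices $s+j$ and $s'+j'$, where $s>s'$ and $j>j'$. Exchanging the two columns replaces these indices by $s+j'$ and $s'+j$. The new indices lie strictly between the old ones and have the same sum. So the new term is nonzero and has larger degree. Hence $\operatorname{top}P^0_\mu$ is the diagonal term $m_\mu$.

For rectangles $\mu$, (11) gives $\operatorname{top}D_\mu=m_\mu$ too. By (F4) and (7), $P_\lambda$ is a subtraction-free rational function of the rectangular coordinates. Lemma 1 therefore gives
$$\operatorname{top}D_\lambda=\operatorname{top}P^0_\lambda=m_\lambda.$$
Together with Step 3, this proves $D_\lambda=[L(m_\lambda)]$. ∎

## 5. Proof of Theorem B(a)

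Fix $H\ne\emptyset$. In type C both sides of (5) vanish when $|H|$ is odd, so in that type we assume that $|H|$ is even.

### 5.1. Reduction to large rank

We show that (5) in rank $n+1$ implies (5) in rank $n$.

In rank $n+1$, grade $q$-characters by the first orthogonal coordinate of the weight. This grading gives $\alpha_1$ degree $1$ and the other simple roots degree $0$. The spin weights of type D have degree $1/2$, and all fundamental weights of type C have degree $1$.

So for every finite set $H'$, all terms of $[L_{H'}]$ have degree at most $|H'|/2$. Take the component of degree $|H'|/2$, set $Y_{1,p}=1$, and renumber the nodes. By (F6), the result is $[L_{H'}]$ in rank $n$. In type C this includes two boundary cases:

* A pair with gap $n+1$ contributes a variable $Y_{1,p}$, which becomes $1$.
* If some pair has gap at least $n+2$, the component of degree $|H'|/2$ is zero, as is $L_{H'}$ in rank $n$.

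Applying this operation to (5) in degree $|H|/2$ proves the implication.

We may therefore take $n$ large. Translating $H$ by an even integer in type D, or by any integer in type C, only shifts the spectral parameter. So we may assume
$$\text{type D: }H\subset[1,r],\ \ r=n-1;\qquad\text{type C: }0\in H\subset[0,r],\ \ r=n.$$

### 5.2. Spinor coordinates are simple classes

This subsection is an explicit form of the correspondence between quantum loop algebras and $\mathbb C[\mathsf N]$ found in [HL2, KO].

In both types let $G=\mathrm{Spin}(2r+2)$. Its simple roots are $\alpha_a=\epsilon_a-\epsilon_{a+1}$ for $a<r$, and $\alpha_\pm=\epsilon_r\pm\epsilon_{r+1}$. Form an infinite word from blocks $j=1,2,\dots$, and attach a variable to each letter, as follows.

* **Type D.** Block $j$ is $(1,\dots,r-1,+,-)$. The letter $a<r$ carries $Y_{a,2j+a-r}$, and the letter $\pm$ carries $Y_{\pm,2j}$.
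* **Type C.** Block $j$ is $(1,\dots,r-1,+)$ for odd $j$ and $(1,\dots,r-1,-)$ for even $j$. Its $a$-th letter carries $Y_{a,2j+a-r-1}$, for $1\le a\le r$.

Write $i_k$ for the $k$-th letter and $Y_k$ for its variable. If $Y_k=Y_{i,p}$, then the definition of $A$ shows that $A_{i,p+d_i}$ is the monomial (10). In particular, the variables $Y_k$ form a half $\Omega$.

The first $\ell=r(r+1)$ letters form a reduced word of $w_0$. Indeed, in type D a block acts on the first $r$ coordinates as an $r$-cycle with one sign change, and we take $r$ blocks. In type C, the first block composed with the sign change of the last coordinate is an $(r+1)$-cycle with one sign change. That sign change interchanges odd and even blocks by conjugation, and we take $r+1$ blocks. In both cases the product negates the first $r$ coordinates, so it equals $w_0$, whose length is $r(r+1)$.

Put
$$g_k=B_{i_k}\big([L(Y_k)]\big),\qquad g=g_1\cdots g_\ell\in G(K\otimes\mathbb C).$$
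We claim that for every interval $[s,s']$ and every letter $i$,
$$\Delta_i(g_s\cdots g_{s'})=\Big[L\Big(\prod_{s\le k\le s',\ i_k=i}Y_k\Big)\Big].\tag{13}$$
A factor $B_j(z)$ with $j\ne i$ at either end does not change $\Delta_i$. So we may assume $i_s=i_{s'}=i$. If $s=s'$, the claim is $\Delta_i(B_i(z))=z$. If $s<s'$, then (9) and (F2) give the same recursion for the two sides. The claim follows by induction on $s'-s$.

Since the word is reduced, $\eta=g\bar w_0^{-1}$ lies in $\mathsf N$. For the same reason, $\eta\,\bar s_{i_1}\cdots\bar s_{i_k}\in g_1\cdots g_k\mathsf N$. So (13) says that $X_k(\eta)$ is the initial variable of $\Sigma_\Omega$ at $Y_k$.

By (10), the two seeds have the same $\hat y_k$ at every index that is mutable in (F5). Mutations at these indices therefore agree. Now (F5) and (F3) give:
$$\text{every flag minor of }\eta\text{ is the class of a simple module.}\tag{14}$$

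We use the half-spin representation of highest weight $\omega_+$, realized on $\Lambda^{\rm even}\mathbb C^{r+1}$. Write its weights as lists of $r+1$ signs. The standard basis vector $e_J$ has minus signs exactly at $J$.

The lowering operators are the derivations $e_{a+1}\mapsto e_a$ for $1\le a\le r$, and multiplication by $e_r\wedge e_{r+1}$. Their matrix entries are $0$ or $1$, so the $e_J$ are exactly the vectors $\bar w\,e_\emptyset$. Hence the matrix entries
$$f_J=\langle e_\emptyset|\eta|e_J\rangle$$
are flag minors.

The orbit of $e_\emptyset$ under the lower unipotent group consists of the exponentials of $2$-forms. Applying this to the transpose of $\eta$ gives
$$f_J=\operatorname{Pf}\big(f_{\{b,c\}}\big)_{b<c\in J}.\tag{15}$$

Finally, $g=\eta\bar w_0$. So if $e_J$ has weight $w_0\nu$, the entry of $g$ in row $\omega_+$ and column $\nu$ is $\pm f_J$. This entry is a sum over paths of weights from $(+,\dots,+)$ to $\nu$. At the $k$-th letter, a path at the weight $\mu$ continues as follows.

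* If $\langle\mu,\alpha_{i_k}\rangle=0$, it remains at $\mu$, with factor $1$.
* If $\langle\mu,\alpha_{i_k}\rangle=1$, it either *stays*, with factor $[L(Y_k)]$, or is reflected *down*, with factor $-1$.
* If $\langle\mu,\alpha_{i_k}\rangle=-1$, it is reflected *up*, with factor $1$.

The number of down steps minus the number of up steps depends only on $\nu$. So, up to an overall sign, each path has the sign $(-1)^{\#\text{up steps}}$.

### 5.3. Type D

We record only the first $r$ signs, since they determine the last. Of the two spin letters in a block, only the one labelled by the product of the first $r-1$ signs acts nontrivially. It turns a minus at position $r$ into a plus. At a plus, it either stays or turns it into a minus.

By induction on $j$, the list before block $j$ has the form
$$(\underbrace{+,\dots,+}_{r+1-j},\sigma_1,\dots,\sigma_{j-1}).$$
During the block, the first plus travels to the right. There are three possibilities.

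1. It reaches position $r$ and is reflected. This appends $\sigma_j=-$.
2. It reaches position $r$ and stays. This appends $\sigma_j=+$ and contributes $[L(Y_{\varepsilon,2j})]$, where $\varepsilon=\sigma_1\cdots\sigma_{j-1}$.
3. It stays in front of some $\sigma_b=-$. That minus is then forced to travel to position $r$ and become a plus. This changes $\sigma_b$ to $+$ and appends $\sigma_j=+$. It contributes one fundamental class at a node $a<r$.

Consider the paths whose final list $(\sigma_1,\dots,\sigma_r)$ has pluses exactly at $H$. Their sum is $\pm f_J$, where $J$ is whichever of $H$ and $H\cup\{r+1\}$ has even size.

If such a path uses case 2 exactly $n_2$ times and case 3 exactly $n_3$ times, then $n_2+2n_3=|H|$. For $a<r$,
$$\deg Y_{a,p}=r+(r-1)+\dots+(r-a+1)<\tfrac12r(r+1)=2\deg Y_{\pm,p}.$$
So the top term comes from the unique path with $n_3=0$. On this path there are $b_i-i$ minus signs among the $\sigma$'s before block $b_i$. Its top monomial is therefore $m_H$.

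By (14), $f_J=[L_H]$. This holds for every $H\subset[1,r]$. So (15) is exactly (5), with $r+1$ in the role of $\infty$.

### 5.4. Type C

During block $j$, record the last sign multiplied by $(-1)^j$. In these coordinates the spin letter acts like the root $\epsilon_r-\epsilon_{r+1}$. The recorded last sign is reversed after each block. The initial list is $(+,\dots,+,\sigma_0)$ with $\sigma_0=-$.

By induction on $j$, the list before block $j\le r$ has the form
$$(\underbrace{+,\dots,+}_{r+1-j},\sigma_0,\dots,\sigma_{j-1}).$$
The first plus travels to the right, and there are two possibilities.

1. It reaches the end and is reversed. This appends $\sigma_j=-$.
2. It stays in front of some $\sigma_b=-$. That minus travels to the end and is reversed. This changes $\sigma_b$ to $+$ and appends $\sigma_j=+$. We say that $b$ is *matched* with $j$.

In case 2 the stay occurs at the $a$-th letter of the block, where $a=r+1-(j-b)$. So its factor is
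$$[L(Y_{n+1-(j-b),\;b+j})]=p_{bj}.$$

After $r$ blocks the list is $(\sigma_0,\dots,\sigma_r)$. The last block produces a list ending in a minus if and only if $\sigma_0=+$ and no stay occurs. In that case it has no up steps, and the final list is $(\sigma_1,\dots,\sigma_r,-)$.

Take the final list of this form whose pluses are at $H\setminus\{0\}$. The paths ending there correspond bijectively to the perfect matchings of $H$.

It remains to find their signs. When $b$ is matched with $j$, there is one up step for each previously matched index between $b$ and $j$. In the total count, two nested pairs contribute $2$, two crossing pairs contribute $1$, and two separated pairs contribute $0$. So the relative sign is $(-1)^{\#\text{crossings}}$, which is the sign in the Pfaffian. By (14),
$$\pm\operatorname{Pf}(p_{bc})_{b,c\in H}\ \text{ is a simple class.}$$

The top monomial of $p_{bc}$ has degree $\frac12\big(n^2-(c-b-1)^2\big)$. Suppose that two pairs of a matching cross or nest, on the points $c_1<c_2<c_3<c_4$. Replacing them by $\{c_1,c_2\}$ and $\{c_3,c_4\}$ strictly decreases $\sum(c-b-1)^2$.

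Hence the top term of the Pfaffian comes only from the matching $\{b_1,b_2\},\{b_3,b_4\},\dots$. It is $m_H$ with coefficient $+1$. So the Pfaffian equals $[L_H]$. ∎

## 6. The bilinear identities

We use the free fermions of [JM] in the conventions of [AKLTZ]. Thus $\psi_b|m\rangle=0$ for $b<m$, and $\psi_b^*|m\rangle=0$ for $b\ge m$. For $\ell(\lambda)\le a$,
$$\langle m+a|e^{J_+(\mathbf t)}\,\psi_{m+\lambda_1+a-1}\cdots\psi_{m+\lambda_a}|m\rangle=s_\lambda(\mathbf t).\tag{16}$$

For a state $\Phi$ put $\tau_m^\Phi(\mathbf t)=\langle m|e^{J_+(\mathbf t)}\Phi$. Let $S=\sum_b\psi_b\otimes\psi_b^*$, acting on the ordinary tensor product. By the bosonization rules, the pairing of $S(\Phi\otimes\Phi')$ with $\langle m+1|e^{J_+(\mathbf t)}\otimes\langle m'-1|e^{J_+(\mathbf t')}$ equals
$$\operatorname{Res}\;z^{m-m'}e^{\xi(\mathbf t-\mathbf t',z)}\,\tau_m^\Phi(\mathbf t-[z^{-1}])\,\tau_{m'}^{\Phi'}(\mathbf t'+[z^{-1}]).\tag{17}$$

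**Proof of Theorem A(b).** Put $\Psi_c=\sum_bh_{b-c}(c)\,\psi_b$. By (2) and (16),
$$\mathcal T_{a,k}(u,\mathbf t)=\tau^\Phi_{u+k+1}(\mathbf t),\qquad\Phi=\Psi_u\Psi_{u-1}\cdots\Psi_{u-a+1}\,|u+k+1-a\rangle.$$
Define $\Phi'$ in the same way from $a',k',u'$.

The inequalities $0\le u-u'\le a-a'$ say that every $\Psi_c$ occurring in $\Phi'$ also occurs in $\Phi$. The operator $S$ anticommutes with $\Psi_c\otimes1$. It commutes with $\Psi_c\otimes\Psi_c$, because $\Psi_c^2=0$. So we can move $S$ through all the $\Psi_c$ to the two vacua.

We have $S(|m\rangle\otimes|m'\rangle)=0$ for $m\ge m'$. For our vacua, this condition is the remaining inequality in (b). Hence $S(\Phi\otimes\Phi')=0$, and (17) gives (3). ∎

**Proof of Theorem A(c).** Put $F(b,c)=\sum_{m\ge0}s_{(m)}(\mathbf t)\,h_{b+m-c}(c)$. The Cauchy–Binet formula, the classical Jacobi–Trudi formula and (2) give
$$\mathcal T_{a,k}(u,\mathbf t)=\det\big(F(u+k+1-i,\;u+1-j)\big)_{1\le i,j\le a}.$$
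Equation (4) is the Desnanot–Jacobi identity for this determinant in size $a+1$. ∎

**Proof of Theorem B(b).** Put
$$E=\exp\Big(\sum_{0\le b<c}p_{u+b,u+c}\,\psi_c\psi_b\Big),\qquad\Psi=\sum_{b\ge0}p_{u+b,\infty}\,\psi_b.$$
Let $\Phi_0=E|0\rangle$, $\Phi_1=E\Psi|0\rangle$ and $\Phi=\Phi_0+\Phi_1$. By (5), for $0\le b_1<\dots<b_k$ the coefficient of $\psi_{b_k}\cdots\psi_{b_1}|0\rangle$ in $\Phi$ is $[L_{\{u+b_1,\dots,u+b_k\}}]$. By (16), $\tau_k^\Phi=\mathcal P_k$.

Let $\chi=(1+\Psi)|0\rangle$. Then $\psi_b\chi=0$ for $b<0$, and $\psi_b^*\chi=p_{u+b,\infty}|0\rangle$ for $b\ge0$. Hence
$$S(\chi\otimes\chi)=\Psi|0\rangle\otimes|0\rangle.$$

Let $S'=\sum_b\psi_b^*\otimes\psi_b$. Conjugation by $E$ is an orthogonal transformation of the space of fermions, so $S+S'$ commutes with $E\otimes E$. Therefore
$$(S+S')(\Phi\otimes\Phi)=\Phi_1\otimes\Phi_0+\Phi_0\otimes\Phi_1.$$
Pair this with $\langle k|e^{J_+(\mathbf t)}\otimes\langle k'|e^{J_+(\mathbf t')}$ and use (17). The state $\Phi_0$ has only even charges and $\Phi_1$ only odd charges, so the result is (6). ∎

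**Proof of Theorem B(c).** We have
$$s_\lambda(\mathbf t-[z^{-1}])=\sum_i(-z)^{-i}\,s_{\lambda/(1^i)}(\mathbf t).$$
If $\ell(\lambda)\le k$, only $i\le k$ occurs. For $i=k$, the skew Schur function equals $s_{\lambda-(1^k)}$ when $\ell(\lambda)=k$, and vanishes otherwise. Substituting in the definition of $\mathcal P_k$ gives the claim. ∎
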